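\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{td}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Higher connectedness and partial fractions in spaces of valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local subring of a field $F$ that is integrally closed in $F$. Heinzer, Loper, Olberding and Toeniskoetter proved that the space $\Val_F(R)$ of valuation rings of $F$ dominating $R$ is connected, and that its closed connected subsets intersect to local rings. We strengthen this theorem in two ways. First, we show that the connectedness dimension of $\Val_F(R)$ exceeds its value for the quotient field of $R$ by exactly the transcendence degree $n$ of $F$ over $R$. It is at least $n$ unless $R$ is a valuation ring, and it equals $\dim R+n-2$ if $R$ is excellent and not a field. Second, we prove a partial fraction theorem that holds precisely over henselian local domains. Over such a ring, the connectedness theorem becomes a one-to-one correspondence once a condition is placed on the boundary of the closed set, and this condition is superfluous exactly when the space has dimension at most one. Except in the formula for excellent rings, the rings need not be Noetherian.
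\end{abstract}

\end{frontmatter}

\section{Introduction}

Zariski's Connectedness Theorem says that the closed fiber of a projective model cannot be divided into two disjoint closed pieces, provided the local base ring is integrally closed in the function field. Grothendieck's refinement \cite[Expos\'e~XIII]{SGA2} bounds from below the dimension of the set in which two pieces must meet. Heinzer, Loper, Olberding and Toeniskoetter carried the first of these theorems over to spaces of valuation rings, with no finiteness hypotheses, and proved a converse. In this article we ask what more can be said when such a space is covered by two closed pieces: how large is their overlap, and how are the rings they define related?

To be precise, let $D$ be a local subring of a field $F$, and let $\Val_F(D)$ be the set of valuation rings of $F$ that dominate $D$, with the Zariski topology. For a subset $Z$, write $A(Z)$ for the intersection of the rings in $Z$ and $J(Z)$ for the intersection of their maximal ideals. Our starting point is the following.

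\begin{theorem}[{\cite[Theorems~1.1 and~3.7]{HLOT}}]\label{old}
The rings $A(Z)$, for $Z$ a nonempty closed connected subset of $\Val_F(D)$, are exactly the local subrings $R$ of $F$ that dominate $D$, are residually algebraic over $D$ and are integrally closed in $F$. For such a ring $R$ one can take $Z=\Val_F(R)$.
\end{theorem}

For $V\in\Val_F(D)$, let $\td V$ be the transcendence degree of the residue field of $V$ over that of $D$. This is the dimension of the closure of $\{V\}$. If $R$ is local and integrally closed in $F$, put
$$\Val_F(R)_e=\{V\in\Val_F(R):\td V\ge e\}.$$
We define the \emph{connectedness dimension} $c_F(R)$ to be the supremum of the integers $e\ge-1$ for which $\Val_F(R)_e$ is connected and $\Val_F(R)_{e+1}$ is dense. Theorem~\ref{old} says that $e=-1$ qualifies. When $\Val_F(R)$ is reducible and $c_F(R)$ is finite, it is the least dimension of a closed set whose removal disconnects the space (Lemma~\ref{cuts}). Our first main result is:

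\begin{theorem}[Higher Connectedness Theorem]\label{higher}
Let $R$ be a local subring of a field $F$ that is integrally closed in $F$, let $K$ be its quotient field, and let $n\le\infty$ be the transcendence degree of $F/K$.
\begin{enumerate}
\item[$(1)$] $c_F(R)=c_K(R)+n$.
\item[$(2)$] $c_K(R)=-1$ if $R$ is a valuation ring of $K$, and $c_K(R)\ge0$ otherwise.
\item[$(3)$] Suppose $R$ is a directed union of excellent local subrings that it dominates, in each of which a fixed finite set of nonunits generates an ideal of height at least $h\ge1$. Then $c_F(R)\ge h+n-2$.
\item[$(4)$] If $R$ is a localization at a maximal ideal of the integral closure in $F$ of an excellent local domain of dimension $d\ge1$, then $c_F(R)=d+n-2$.
\end{enumerate}
\end{theorem}

Thus, when $n$ is finite, the set $Z$ in Theorem~\ref{old} can be chosen to remain connected after deleting any collection of valuation rings with $\td V<n-1$, and even with $\td V<n$ if $R$ is not a valuation ring. Both bounds are attained. In (4) the space has dimension $d+n-1$, so it is connected in codimension one. Without excellence this fails even for Noetherian unique factorization domains (Example~\ref{heitmann}).

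The second main result concerns the \emph{polar sets}
$$P(f)=\{V\in\Val_F(D):f\notin V\},\qquad f\in F.$$

\begin{theorem}[Partial Fraction Theorem]\label{partial}
Let $D$ be a henselian local subring of a field $F$, let $f\in F$, and suppose $P(f)$ is the disjoint union of closed sets $P_1$ and $P_2$. Then there are a monic polynomial $p\in D[T]$ of positive degree and $g_1,g_2\in F$ such that
$$p(f)=g_1+g_2,\qquad P(g_1)=P_1,\qquad P(g_2)=P_2.$$
Conversely, if $D$ is a local domain with quotient field $K$ and this conclusion holds for the rational function field $F=K(t)$, then $D$ is henselian.
\end{theorem}

When $1/f$ is a nonunit of $D$, the set $P(f)$ is the whole space, and $g_1/f^{\deg p}$ is integral over $D$ with residue $1$ on $P_1$ and $0$ on $P_2$. So this case expresses the connectedness in Theorem~\ref{old}, which we use in the proof. The general case gives information about which closed sets arise in that theorem. For closed $Z\subseteq\Val_F(D)$, let $\partial Z$ be its boundary, and define its \emph{hull} by
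$$\widehat Z=\{V\in\Val_F(D):J(Z)\subseteq\m_V\}.$$

\begin{theorem}\label{corr}
Let $D$ be a henselian local subring of a field $F$.
\begin{enumerate}
\item[$(1)$] If $Z$ is a nonempty closed subset of $\Val_F(D)$, then $\widehat Z=Z\cup\widehat{\partial Z}$, and $A(Z)$ is local if and only if this set is connected. The map $Z\mapsto A(Z)$ is a bijection from the nonempty closed connected sets with $\widehat{\partial Z}\subseteq Z$ onto the rings in Theorem~\ref{old}.
\item[$(2)$] The following are equivalent.
\begin{enumerate}
\item[(a)] $\td V\le1$ for all $V\in\Val_F(D)$.
\item[(b)] $Z\mapsto A(Z)$ is injective on the nonempty closed connected sets.
\item[(c)] Every nonempty closed set $Z$ with $A(Z)$ local is connected.
\end{enumerate}
\end{enumerate}
Each of {\rm(b)} and {\rm(c)} implies {\rm(a)} whether or not $D$ is henselian.
\end{theorem}

The closest earlier work is \cite{HLOT2}, where (b) and (c) are proved for a two-dimensional regular local ring and its quotient field. We recover that result, including its non-henselian case, in Section~5. For $F$ the quotient field, the connected components of $\Val_F(D)$ were determined by de Felipe and Teissier \cite{FT}. Connectedness in codimension one has been applied to divisorial valuations by H\"ubl and Swanson \cite{HS}, and it is known for tropical varieties \cite{CP}. Our lower bounds rest on Grothendieck's theorem. The proof of Theorem~\ref{partial} is an elementary form of an argument of Zariski \cite{Zar} of the kind used to contract curves over a henselian discrete valuation ring \cite[\S6.7]{BLR}. The formula for $\widehat Z$ is modeled on Rossi's local maximum modulus principle \cite{Rossi}, a version of which for Berkovich spaces appears in \cite{Wu}.

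Two questions remain. We have no formula for $c_K(R)$ that covers every $R$. Also, (a) does not imply (c) for all non-henselian $D$ (Example~\ref{elliptic}), and we do not characterize those $D$ for which it does.

\begin{notation}
The following conventions are in force throughout.
\begin{enumerate}
\item A local ring $R$ has maximal ideal $\m_R$ and residue field $\kappa(R)$.
\item $\Zar(F)$ is the space of all valuation rings of $F$, and $\Zar_F(C)$ is the subspace of those containing the subring $C$. The basic open sets are the sets $\U(x_1,\ldots,x_m)=\{V:x_1,\ldots,x_m\in V\}$.
\item We set $A(\emptyset)=J(\emptyset)=F$, so that the empty set is its own hull.
\item A \emph{tuple} is a finite nonempty list of nonzero elements of $F$, considered up to a common factor. The \emph{product} of tuples $(x_i)$ and $(x'_j)$ is $(x_ix'_j)$.
\item For a tuple $x=(x_0,\ldots,x_m)$, the map $\phi_x:\Val_F(D)\to\PP^m_{\kappa(D)}$ sends $V$ to its center on the projective model defined by $x$. The dimension of a point of a scheme is the dimension of its closure.
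\end{enumerate}
\end{notation}

\section{Closed maps and the Zariski-Riemann space}

This section collects the topological facts needed later. For background see \cite[Chapter~VI]{ZS} and \cite[Section~2]{HLOT}.

The basic open sets and their complements generate the \emph{patch topology} on $\Zar(F)$, which is compact and Hausdorff. Topological terms refer to the Zariski topology unless the word ``patch'' is used. The closure of a patch closed subset of $\Zar_F(C)$ consists of the rings in $\Zar_F(C)$ that are contained in one of its members.

The set $\Val_F(D)$ is closed in $\Zar_F(D)$. If $V\in\Val_F(D)$, reduction modulo $\m_V$ identifies the closure of $\{V\}$ with $\Zar_{\kappa(V)}(\kappa(D))$. Hence $V$ is a closed point if and only if $\td V=0$, and $\td V'+1\le\td V$ whenever $V'\subsetneq V$ in $\Val_F(D)$. In particular:
\begin{equation}\label{drop}
\begin{gathered}
\text{if $U$ is a basic open subset of $\Val_F(D)$ and $\td V\le j$ on $U$,}\\
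\text{then $\td V\le j-1$ on $\overline U\setminus U$.}
\end{gathered}
\end{equation}

The center map from $\Zar_F(C)$ to $\Spec C$, or to a projective model over $C$, is continuous, closed and surjective. So the maps $\phi_x$ are continuous and closed. For a field $L$ between $C$ and $F$, restriction $\Zar_F(C)\to\Zar_L(C)$ is also continuous, closed and surjective, since it is patch continuous and both valuation rings and their specializations extend from $L$ to $F$.

\begin{lemma}\label{jacobson}
Every nonempty locally closed subset of $\Val_F(D)$ contains a closed point of $\Val_F(D)$.
\end{lemma}

\begin{proof}
Let $Y$ be closed and $V\in Y\cap\U(x_1,\ldots,x_m)$. Choose a maximal ideal of the $\kappa(D)$-algebra generated by the residues of the $x_i$, and a valuation ring of $\kappa(V)$ minimal among those centered on it. Its residue field is algebraic over $\kappa(D)$, so its preimage in $V$ is a closed point in $Y\cap\U(x_1,\ldots,x_m)$.
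\end{proof}

\begin{lemma}\label{descent}
Let $\psi:X\to Y$ be a closed continuous surjection with connected fibers, and let $Y'\subseteq Y$. Every clopen subset of $\psi^{-1}(Y')$ is the preimage of a clopen subset of $Y'$. In particular, $\psi^{-1}(Y')$ is connected if and only if $Y'$ is.
\end{lemma}

\begin{proof}
A clopen subset is a union of fibers, and $\psi^{-1}(Y')\to Y'$ is a closed map. So the subset and its complement have disjoint closed images.
\end{proof}

By Theorem~\ref{old}, the lemma applies to the center map onto $\Spec C$, or onto a projective model, whenever the local rings of the target are integrally closed in $F$. For the same reason it applies to restriction to a subfield that is algebraically closed in $F$.

\begin{lemma}\label{algopen}
If $F/L$ is algebraic, then restriction $\Zar(F)\to\Zar(L)$ is open.
\end{lemma}

\begin{proof}
Let $L'$ be a finite normal extension of $L$ containing $x_1,\ldots,x_m\in F$. The sets $\U(x_1,\ldots,x_m)$ in $\Zar(F)$ and in $\Zar(L')$ have the same image in $\Zar(L)$. Extensions of a valuation ring to $L'$ are conjugate, so the preimage of this image in $\Zar(L')$ is the union of the open sets $\U(\sigma x_1,\ldots,\sigma x_m)$, $\sigma\in\operatorname{Aut}(L'/L)$. A closed continuous surjection is a quotient map, so the image is open.
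\end{proof}

\section{Higher valuative connectedness}

In this section we prove Theorem~\ref{higher}. The lower bounds are obtained on normal models over excellent subrings and then carried to the limit. What permits this last step is that the valuation rings whose centers on a fixed model have large dimension form a patch closed set. First we explain what $c_F(R)$ measures. Note that if an integer $e$ satisfies the condition defining $c_F(R)$, then so do all smaller $e\ge-1$, because a space with a dense connected subset is connected.

\begin{lemma}\label{cuts}
Let $R$ be local and integrally closed in $F$, $S=\Val_F(R)$ and $c=c_F(R)$.
\begin{enumerate}
\item[$(1)$] If $-1\le e\le c$ is an integer and $Y\subseteq S$ is any set on which $\td V<e$, then $S\setminus Y$ is connected.
\item[$(2)$] If $S$ is reducible and $c$ is finite, there is a closed set $Y$ on which $\td V\le c$ such that $S\setminus Y$ is disconnected.
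\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $S\setminus Y$ contains the dense connected set $S_e$. For (2), suppose first that some nonempty basic open set $U$ misses $S_{c+2}$. Since $S$ is reducible, we may shrink $U$ so that it is not dense. By \eqref{drop}, $Y=\overline U\setminus U$ has the required properties. Otherwise $S_{c+2}$ is dense, and so $S_{c+1}$ is disconnected. Two open sets that separate $S_{c+1}$ are disjoint, by density, and we take $Y$ to be the complement of their union.
\end{proof}

We use Grothendieck's Connectedness Theorem in the following form; see \cite[Expos\'e~XIII, \S2]{SGA2} or \cite[\S19.2]{BS}. \emph{Let $A$ be a complete Noetherian local domain, and let $I$ be a proper ideal generated by $r$ elements. If $\Spec A/I$ is the union of two proper closed subsets, then their intersection has dimension at least $\dim A-r-1$.}

\begin{lemma}\label{finite}
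Let $B$ be an excellent local domain that is integrally closed in a finitely generated extension $L$, of transcendence degree $n$, of its quotient field. Let $Y$ be the projective model over $B$ defined by a tuple $x$ in $L$, and assume $L$ is finite over the function field of $Y$. Let $I\subseteq\m_B$ be an ideal with $\dim B/I\le\dim B-h$ that generates a principal ideal in each local ring of $Y$. Then for every integer $e\le h+n-2$:
\begin{enumerate}
\item[$(1)$] the set $\{V\in\Val_L(B):\dim\phi_x(V)\ge e\}$ is connected;
\item[$(2)$] every nonempty open subset of $\phi_x(\Val_L(B))$ contains a point of dimension at least $e+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the normalization of $Y$ in $L$, and let $X_0$ be its closed fiber. As $B$ is excellent, $X$ is finite over $Y$, so the map $X_0\to\PP^m_{\kappa(B)}$ preserves dimensions of points. The space $X_0$ is connected, being the image of $\Val_L(B)$.

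Let $d=\dim B$ and let $\xi$ be a closed point of $X_0$. By the dimension formula \cite[Theorem~15.6]{Mat}, $\mathcal O_{X,\xi}$ has dimension $d+n$. It is excellent and normal, so its completion is a domain. The ideal $\m_B$ is the radical of an ideal generated by $I$ and $d-h$ further elements. Hence $X_0$ is cut out set-theoretically in $\Spec\mathcal O_{X,\xi}$ by $r=d-h+1$ elements. By Krull's height theorem and catenarity, each irreducible component of $X_0$ has dimension at least $d+n-r\ge e+1$. This proves (2).

For (1), it suffices by Lemma~\ref{descent} to show that the set $X'$ of points of $X_0$ of dimension at least $e$ is connected. It contains the generic point of every irreducible component. So if it is disconnected, the components fall into two nonempty families whose unions $Y_1,Y_2$ satisfy $Y_1\cap Y_2\cap X'=\emptyset$. Since $X_0$ is connected, $Y_1\cap Y_2$ contains a closed point $\xi$, and $\dim(Y_1\cap Y_2)<e$. The preimages of $Y_1$ and $Y_2$ in the spectrum of the completion of $\mathcal O_{X,\xi}$ are proper closed subsets of the preimage of $X_0$. They cover it and meet in dimension less than $e\le d+n-r-1$. This contradicts Grothendieck's theorem.
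\end{proof}

\begin{proposition}\label{lower}
In the setting of Theorem~\ref{higher}, suppose $n$ is finite. Then $c_F(R)\ge n-1$, and under the hypothesis of {\rm(3)}, $c_F(R)\ge h+n-2$.
\end{proposition}

\begin{proof}
Let $S=\Val_F(R)$. If $R$ is a field, then $F$ is the generic point of $S$ and $\td F=n$, so $c_F(R)\ge n-1$. If $R$ is not a field, the hypothesis of (3) holds with $h=1$: use the localizations of the finitely generated subrings that contain a fixed nonzero nonunit. So it is enough to prove the second assertion.

Write $R=\bigcup_\lambda R_\lambda$ as in (3), regard the nonzero elements of the given finite set as a tuple $E$, and put $e=h+n-2$. Let $t_1,\ldots,t_n$ be a transcendence basis of $F/K$, and let $w$ be the product of $E$ and $(1,t_1,\ldots,t_n)$. Call a tuple \emph{admissible} if it is the product of $w$ and another tuple. For admissible $x$ and an integer $j$, put
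$$\Sigma(x,j)=\{V\in S:\dim\phi_x(V)\ge j\}.$$
Multiplying $x$ by another tuple can only enlarge this set, and $S_j$ is the directed union of the sets $\Sigma(x,j)$.

Fix an admissible $x$, scaled so that $x_0=1$. Consider the pairs $(B,L)$ in which $L\subseteq F$ is a finite extension of the field generated by $x$ and some $R_\lambda$, and $B$ is the localization of the integral closure of $R_\lambda$ in $L$ at the contraction of $\m_R$. These pairs are directed by inclusion, and their union is $(R,F)$. The integral closure is finite over $R_\lambda$. Hence $B$ is excellent, $\dim B=\dim R_\lambda$ by the dimension formula, and $\dim B/EB\le\dim B-h$. Moreover, $L$ has transcendence degree at least $n$ over $B$, and $E$ generates a principal ideal in each local ring of the model defined by $x$. So Lemma~\ref{finite} applies to every pair, with the given $e$.

Let $\Sigma_B(j)$ be the set of valuation rings of $F$ that dominate $B$ and whose center in $\PP^m_{\kappa(B)}$ has dimension at least $j$. The points of dimension at least $j$ in a projective space form an intersection of open sets, and the preimage of each of these open sets is patch closed. Thus $\Sigma_B(j)$ is patch closed in $\Zar(F)$. These sets decrease as $B$ grows. Their intersection is $\Sigma(x,j)$, because an algebraic relation over $\kappa(R)$ is defined over some $\kappa(B)$.

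Suppose $\Sigma(x,e)$ is disconnected. It is quasicompact, so it is separated by sets $O_1,O_2$ that are finite unions of basic open sets. The set of valuation rings lying in both or neither of the $O_i$ is patch closed and misses $\Sigma(x,e)$. By compactness it misses $\Sigma_B(e)$ for some pair $(B,L)$, and we may assume $L$ contains the elements that define $O_1$ and $O_2$. Then these elements define a separation of the image of $\Sigma_B(e)$ in $\Val_L(B)$. That image is the set in Lemma~\ref{finite}(1), a contradiction. Hence each $\Sigma(x,e)$ is connected, and so is $S_e$.

Finally, let $U=\U(u_1,\ldots,u_s)$ meet $S$, where the $u_i$ are nonzero, and let $x$ be the product of $w$ and $(1,u_1,\ldots,u_s)$. Then $U$ is the preimage of a union of standard affine charts of $\PP^m$. By Lemma~\ref{finite}(2), $U$ meets $\Sigma_B(e+1)$ for every pair $(B,L)$. By compactness it meets $\Sigma(x,e+1)$. Thus $S_{e+1}$ is dense.
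\end{proof}

To compare $F$ with $K$, we view $\Val_F(R)$ as fibered over $\Val_K(R)$.

\begin{lemma}\label{open}
In the setting of Theorem~\ref{higher}, suppose $n$ is finite, and let $\pi:\Val_F(R)\to\Val_K(R)$ be restriction.
\begin{enumerate}
\item[$(1)$] In each fiber $\pi^{-1}(W)$, the rings $V$ with $\kappa(V)$ of transcendence degree $n$ over $\kappa(W)$ are dense, and those with transcendence degree at least $n-1$ form a connected set.
\item[$(2)$] The map $\pi$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ is integrally closed in $F$, the field $K$ is algebraically closed in $F$. So each $W$ is integrally closed in $F$, and (1) is Proposition~\ref{lower} applied to $\pi^{-1}(W)=\Val_F(W)$.

For (2), let $O$ be a basic open subset of $\Zar(F)$ that meets $\pi^{-1}(W)$. By (1), there are $V\in O\cap\pi^{-1}(W)$ and $t_1,\ldots,t_n\in V$ whose residues are algebraically independent over $\kappa(W)$. Then $F$ is algebraic over $L=K(t_1,\ldots,t_n)$, and $V\cap L=\gamma(W)$, where $\gamma:\Zar(K)\to\Zar(L)$ is the Gauss extension. The map $\gamma$ is continuous. Indeed, a quotient $p/q$ of polynomials lies in $\gamma(W')$ if and only if, for some nonzero coefficient $b$ of $q$, all coefficients of $p/b$ and $q/b$ lie in $W'$. By Lemma~\ref{algopen}, the image of $O$ in $\Zar(L)$ is open. Its preimage under $\gamma$ is a neighborhood of $W$, each member of which extends to a member of $O$.
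\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $S=\Val_F(R)$ and $T=\Val_K(R)$.

(1) Suppose $n$ is finite. For $W=\pi(V)$ we have $\td W\le\td V\le\td W+n$, and each $W$ has an extension attaining the upper bound. Hence $\pi(S_{j+n})=T_j$ for all $j$. Since $\pi$ is a continuous surjection and $c_F(R)\ge n-1$, it follows that $c_K(R)\ge c_F(R)-n$.

Conversely, suppose $T_e$ is connected and $T_{e+1}$ is dense. If $O\subseteq S$ is open and nonempty, then $\pi(O)$ contains some $W\in T_{e+1}$ by Lemma~\ref{open}(2), and so $O$ meets $S_{e+n+1}$ by Lemma~\ref{open}(1). Thus $S_{e+n+1}$ is dense.

Suppose open sets $O_1,O_2$ separate $S_{e+n}$. By density they are disjoint. If $\pi(O_1)\cap\pi(O_2)$ is nonempty, it contains some $W\in T_{e+1}$. By Lemma~\ref{open}(1), the fiber $\pi^{-1}(W)$ then has a dense connected subset contained in $S_{e+n}$. This subset meets both $O_1$ and $O_2$, which is impossible. So $\pi(O_1)$ and $\pi(O_2)$ are disjoint nonempty open sets. They cover the dense connected set $T_e$, which is also impossible. Therefore $S_{e+n}$ is connected, and $c_F(R)\ge c_K(R)+n$.

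Now suppose $n=\infty$, and fix $e\geq -1$. Let $L$ range over the intermediate fields of $F/K$ that are algebraically closed in $F$ and have finite transcendence degree greater than $e$. By Proposition~\ref{lower} and Lemma~\ref{descent}, the preimage of $\Val_L(R)_e$ in $S$ is connected, and $S_e$ is the directed union of these preimages. Each nonempty basic open subset of $S$ is defined over some $L$, and so meets $S_{e+1}$. Thus $c_F(R)=\infty$.

(2) If $R$ is a valuation ring, then $T=\{R\}$ and $c_K(R)=-1$. Otherwise $T$ has more than one point, since $A(T)=R$. If $T$ is irreducible, its generic point lies in $T_1$, so $c_K(R)\ge0$. If $T$ is reducible and $c_K(R)=-1$, then Lemma~\ref{cuts}(2) says that $T$ is disconnected, contrary to Theorem~\ref{old}.

(3) This follows from Proposition~\ref{lower} for finite $n$, and from (1) for $n=\infty$.

(4) Let $D$ be the excellent domain. The ring $R$ is a directed union of localizations at maximal ideals of finite $D$-algebras, each of dimension $d$ by the dimension formula. So (3) applies with $h=d$, using generators of $\m_D$. For the upper bound, assume $n$ is finite and let $t_1,\ldots,t_s\in V\in S$ be residually algebraically independent. The center of $V$ on $D[t_1,\ldots,t_s]$ has height at least one, so $1+s\le d+n$ by the dimension inequality \cite[Theorem~15.5]{Mat}. Hence $S_{d+n}$ is empty and $c_F(R)\le d+n-2$.
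\end{proof}

One might expect $c_K(R)=\dim R-2$ for all Noetherian normal local domains that are not fields. The next example shows that, without excellence, nothing better than (2) can be deduced from the dimension.

\begin{example}\label{heitmann}
For each $d\ge3$ there is a $d$-dimensional Noetherian local UFD $R$ with $c_K(R)=0$. Let
$$C=\C[[x,y_1,\ldots,y_{d-1},z_1,\ldots,z_{d-1}]]/(y_iz_j:1\le i,j<d).$$
This ring has dimension $d$ and depth $2$, and its minimal primes are $Q_1=(y_1,\ldots,y_{d-1})$ and $Q_2=(z_1,\ldots,z_{d-1})$. Heitmann \cite{Hei} proved that a complete Noetherian local ring of depth at least $2$, in which no nonzero integer is a zero divisor, is the completion of a Noetherian local UFD. Let $(R,\m)$ be such a UFD with completion $C$, and let $S=\Val_K(R)$.

For $V\in S$, the $\m V$-adic completion $V^*$ of $V$ is a valuation ring. The kernel $Q(V)$ of $C\to V^*$ is a nonmaximal prime ideal. Let $Z_i=\{V:Q_i\subseteq Q(V)\}$, so that $S=Z_1\cup Z_2$. For $a\in C$, choose $a_N\in R$ with $a\equiv a_N$ modulo $\m^{N+1}C$. Then $a\in Q(V)$ if and only if $a_N\in\m^N\m_V$ for all $N$. These are closed conditions on $V$, so the $Z_i$ are closed. Neither is all of $S$, because the order valuation of the regular ring $C/Q_i$ restricts to a $V\in S$ with $Q(V)=Q_i$.

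Let $V\in Z_1\cap Z_2$. Then $Q(V)$ equals $Q=Q_1+Q_2$, and $C/Q=\C[[x]]$. Put $P=Q\cap R$. The ring $C_Q$ has disconnected punctured spectrum and hence depth at most one. By flatness the same bound holds for the normal ring $R_P$, which is therefore a valuation ring of $K$. The prime $\mathfrak p=\bigcap_N\m^NV$ of $V$ lies over $P$, so $V_{\mathfrak p}=R_P$. Since $V^*$ dominates both $V/\mathfrak p$ and $\C[[x]]$, we have $V/\mathfrak p=\C[[x]]\cap\kappa(R_P)$. Thus $\td V=0$. Removing $Z_1\cap Z_2$ disconnects $S$, so $c_K(R)=0$ by Lemma~\ref{cuts}(1) and Theorem~\ref{higher}(2).
\end{example}

\section{Partial fractions over henselian local rings}

This section proves Theorem~\ref{partial}. Its core is the following lemma, which holds over any base ring and turns an idempotent along the poles of $f$ into a decomposition of a polynomial in $f$.

\begin{lemma}\label{split}
Let $D$ be a subring of $F$, let $0\ne f\in F$, and let $C$ be the integral closure of $D[y]$ in $F$, where $y=1/f$. Suppose $\varepsilon\in C$ and $\varepsilon^2-\varepsilon\in yC$. Then there are a monic $p\in D[T]$ of positive degree and $g_1,g_2\in F$ with $p(f)=g_1+g_2$ such that, for all $V\in\Zar_F(D)$,
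$$g_1\notin V\iff f\notin V\text{ and }1-\varepsilon\in\m_V,$$
$$g_2\notin V\iff f\notin V\text{ and }\varepsilon\in\m_V.$$
\end{lemma}

\begin{proof}
Choose a finitely generated subring $D_0$ of $D$ such that
$$C_0=D_0[y,\varepsilon,(\varepsilon^2-\varepsilon)/y]$$
is a finite $D_0[y]$-module, generated by $c_1,\ldots,c_r$, say. Clearing denominators in equations of integral dependence, we find $M$ such that each $f^Mc_j$ is integral over $D_0[f]$. Let $B_0=\sum_jD_0[f]f^Mc_j$. The $D_0$-module
$$H=C_0[f]/(C_0+B_0)$$
is generated by the classes of the $f^ic_j$ with $0<i<M$, so it is Noetherian.

Idempotents lift modulo nilpotent ideals. So for each $i\ge1$ there is $\varepsilon_i\in C_0$ with $\varepsilon_i-\varepsilon\in yC_0$ and $\varepsilon_i(1-\varepsilon_i)\in y^iC_0$. The ascending chain condition, applied to the classes of the $\varepsilon_if^i$ in $H$, gives a relation
$$\sum_{i=1}^Na_i\varepsilon_if^i=b+c,\qquad a_i\in D_0,\ a_N=1,\ b\in B_0,\ c\in C_0.$$
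Put $p=\sum_{i=1}^Na_iT^i$, $g_1=b$ and $g_2=p(f)-b$. Both $g_1$ and $g_2$ are integral over $D[f]$, so they lie in every $V$ that contains $f$.

Suppose $f\notin V$. Then $p(f)\notin V$, $y\in\m_V$ and $C\subseteq V$, and exactly one of $\varepsilon$ and $1-\varepsilon$ lies in $\m_V$. If $\varepsilon\in\m_V$, then each $1-\varepsilon_i$ is a unit of $V$, so $\varepsilon_if^i\in V$. Hence $g_1=\sum a_i\varepsilon_if^i-c\in V$, and therefore $g_2\notin V$. If $1-\varepsilon\in\m_V$, then in the same way $g_2=\sum a_i(1-\varepsilon_i)f^i+c\in V$ and $g_1\notin V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{partial}]
Let $D$ be henselian. We may assume $f\ne0$. With $y$ and $C$ as in Lemma~\ref{split}, $P(f)$ is the preimage in $\Zar_F(C)$ of $\Spec C/(\m_DC+yC)$. By Lemma~\ref{descent}, some idempotent of $C/(\m_DC+yC)$ has residue $1$ on $P_1$ and $0$ on $P_2$. The ring $C/yC$ is integral over the henselian ring $D$, so this idempotent lifts to $C/yC$ \cite[Tag~09XI]{Stacks}. Apply Lemma~\ref{split} to a representative $\varepsilon\in C$ of the lift.

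Conversely, suppose $D$ is not henselian. Then some domain integral over $D$ is not local \cite[(43.12)]{Nag}. It contains an element $\alpha$ such that $\alpha$ and $1-\alpha$ are nonunits. Choose maximal ideals $N_1\ni\alpha$ and $N_2\ni1-\alpha$ of $D[\alpha]$, and a monic $q\in D[T]$ with $q(\alpha)=0$. Write $q\equiv T^rq_2$ modulo $\m_D$, where $q_2\in D[T]$ and $q_2(0)$ is a unit. For $f=1/q(t)\in K(t)$, the set $P(f)$ is the disjoint union of the closed sets
$$P_1=\{V\in P(f):t\in\m_V\},\qquad P_2=\{V\in P(f):q_2(t)\in\m_V\}.$$
Let $W$ be the valuation ring of the place $t\mapsto\alpha$ of $K(t)/K$. Composing $W$ with a valuation ring of $K(\alpha)$ centered on $N_i$ gives $V_i\in P_i$ with $V_i\subseteq W$. If $p(f)=g_1+g_2$ with $p$ monic of positive degree and $P(g_i)=P_i$, then $g_1\in V_2$ and $g_2\in V_1$. So $p(f)\in W$, and hence $f\in W$. This contradicts $q(\alpha)=0$.
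\end{proof}

\section{Local intersections and boundaries of closed sets}

We now apply partial fractions to prove Theorem~\ref{corr}, and then examine the henselian hypothesis. Write $S=\Val_F(D)$ and $k=\kappa(D)$. The hull of a closed set is closed and contains the set, and taking hulls preserves inclusions. In the first two lemmas $D$ is an arbitrary local ring.

\begin{lemma}\label{hull}
Let $Z\subseteq S$ be nonempty and closed. Then $\widehat Z$ consists of the valuation rings of $F$ centered on maximal ideals of $A(Z)$. Consequently:
\begin{enumerate}
\item[$(1)$] a closed point $V$ of $S$ lies in $\widehat Z$ if and only if $A(Z)\subseteq V$;
\item[$(2)$] $A(Z)$ is local if and only if $\widehat Z$ is connected, and then $\widehat Z=\Val_F(A(Z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A(Z)$ and $J=J(Z)$, and let $0\ne a\in A$. The image of $Z$ under $\phi_{(1,a)}$ is a closed subset of $\PP^1_k$ that misses infinity, so it is a finite set of closed points. Hence $q(a)\in J$ for some monic $q\in D[T]$. It follows that $A$ is integral over $D+J$ and that $A/J$ is zero-dimensional. Since $1+J$ consists of units, the maximal ideals of $A$ are exactly the primes containing $J$. Each $V\in\widehat Z$ contains $D+J$ and hence $A$, and the first assertion follows.

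If $V$ is a closed point containing $A$, then $A/(\m_V\cap A)$ is algebraic over $k$ and so is a field. This gives (1). By Lemma~\ref{descent}, $\widehat Z$ is connected if and only if the zero-dimensional space $\Spec A/J$ is connected, that is, a single point. This gives (2).
\end{proof}

\begin{lemma}\label{zero}
If $Y\subseteq S$ is closed and consists of closed points, then $\widehat Y=Y$.
\end{lemma}

\begin{proof}
We may assume $Y\ne\emptyset$. By Lemma~\ref{jacobson}, it suffices to show that a closed point $V\notin Y$ is not in $\widehat Y$. Choose nonzero $x_1,\ldots,x_m\in V$ with $\U(x_1,\ldots,x_m)\cap Y=\emptyset$, and let $x=(1,x_1,\ldots,x_m)$. The set $\phi_x(Y)$ is closed and consists of closed points, so it is finite. It lies in the hyperplane at infinity, while the closed point $\phi_x(V)$ does not. By prime avoidance, there is a form $G$ over $D$ of degree $N\ge1$ whose reduction vanishes at $\phi_x(V)$ and at no point of $\phi_x(Y)$. Then $G(x)\in\m_V$. For each $W\in Y$, there is $x_j\notin W$ such that $G(x)/x_j^N$ is a unit of $W$. Hence $1/G(x)\in J(Y)\setminus\m_V$.
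\end{proof}

\begin{proof}[Proof of Theorem~\ref{corr}]
(1) Clearly $Z\cup\widehat{\partial Z}\subseteq\widehat Z$. By Lemma~\ref{jacobson}, it remains to show that a closed point $V\notin Z\cup\widehat{\partial Z}$ is not in $\widehat Z$. We claim there is $f\in A(\partial Z)\setminus V$. If $\partial Z\ne\emptyset$, this is Lemma~\ref{hull}(1). If $\partial Z=\emptyset$, we need only $V\ne F$, and this holds because $V$ is a closed point and $S\ne\{V\}$.

Since $P(f)$ misses $\partial Z$, it is the disjoint union of the closed sets
$$P_1=P(f)\cap\overline{S\setminus Z},\qquad P_2=P(f)\cap Z,$$
and $V\in P_1$. By Theorem~\ref{partial}, $P_1=P(g_1)$ for some $g_1\in F$. Then $g_1\in A(Z)\setminus V$, so $V\notin\widehat Z$. This proves $\widehat Z=Z\cup\widehat{\partial Z}$.

The criterion for locality is now Lemma~\ref{hull}(2). If $Z$ is connected and $\widehat{\partial Z}\subseteq Z$, then $Z=\widehat Z=\Val_F(A(Z))$. Conversely, for $R$ as in Theorem~\ref{old}, the set $\Val_F(R)$ is closed and connected, has intersection $R$, and is its own hull. This gives the bijection.

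(2) Assume (a). Let $U$ be a basic open subset of $S$ and $Z'=S\setminus U$. By \eqref{drop}, $\partial Z'=\overline U\setminus U$ consists of closed points. So $\widehat{Z'}=Z'$ by Lemma~\ref{zero} and (1). Every closed set $Z$ is an intersection of such sets $Z'$, and therefore $\widehat Z=Z$. Now (b) and (c) follow from Lemma~\ref{hull}.

Finally, let $D$ be any local ring, and suppose $\td W\ge2$ for some $W\in S$. Put $L=\kappa(W)$, and identify the closure of $\{W\}$ with $\Val_L(k)$. Choose $t_1,t_2\in L$ algebraically independent over $k$, and $V_0\in\Val_L(k)$ with $t_1,t_2\in\m_{V_0}$. Let $L_i$ be the algebraic closure of $k(t_i)$ in $L$, and let $W_i=V_0\cap L_i$. The ring $W_i$ is residually algebraic over $k$ and integrally closed in $L$. By Theorem~\ref{old}, the sets $\Val_L(W_i)$ are closed and connected. Both contain $V_0$, so their union $Z$ is closed and connected.

The intersection of the rings in $Z$ is $W_1\cap W_2\subseteq L_1\cap L_2$, and so it is the algebraic closure of $k$ in $L$. This is also the intersection of all the rings in $\Val_L(k)$. But $L\notin Z$. Taking preimages in $W$, we obtain distinct closed connected subsets $Z\subsetneq\overline{\{W\}}$ of $S$ with the same local intersection, so (b) fails. By Lemma~\ref{jacobson}, there is a closed point $V\in\overline{\{W\}}\setminus Z$. The closed set $Z\cup\{V\}$ is disconnected and has the same intersection, so (c) fails.
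\end{proof}

Passing to the henselization does not change the space of valuation rings. Thus Theorem~\ref{corr} applies to every local ring that is integrally closed in $F$, provided intersections are formed in a larger field. For $F$ the quotient field, the next proposition is due to de Felipe and Teissier \cite{FT}.

\begin{proposition}\label{hensel}
Let $D$ be local and integrally closed in $F$, with henselization $D^h$. Then $F^h=F\otimes_DD^h$ is a field, and restriction $\Val_{F^h}(D^h)\to\Val_F(D)$ is a homeomorphism that preserves residue fields.
\end{proposition}

\begin{proof}
The ring $D^h$ is a normal domain. Its quotient field $K\otimes_DD^h$ is separable algebraic over the quotient field $K$ of $D$, and $K$ is algebraically closed in $F$. So $F^h$ is a field.

Let $V\in\Val_F(D)$. The subring $V\otimes_DD^h$ of $F^h$ is a direct limit of \'etale $V$-algebras, so its local rings are valuation rings of $F^h$. Its quotient by $\m_V$ is $\kappa(V)$. Hence exactly one extension of $V$ to $F^h$ dominates $D^h$, and this extension has residue field $\kappa(V)$. The resulting continuous bijection is closed, since $\Val_{F^h}(D^h)$ is closed in $\Val_{F^h}(D)$ \cite[Proposition~3.2]{HLOT}.
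\end{proof}

This recovers the correspondence of \cite{HLOT2}. Let $D$ be a two-dimensional regular local ring with quotient field $F$. Then $D^h$ satisfies (a), so each closed point outside a closed set $Z$ lies in a polar set $P(g)$ that misses $Z$, with $g\in F^h$. Write $g=a/b$ with $a,b$ coprime in the UFD $D^h$. The ideal $(a,b)$ contains a power of $\m_D$, so we can choose $a',b'\in D$, with $b'\ne0$, congruent to $a,b$ modulo $\m_D(a,b)$. Comparing values shows that $P(a'/b')=P(g)$. Hence $\widehat Z=Z$ over $D$ itself, and (b) and (c) hold.

In general, however, the larger field is needed. The last example is in the spirit of the noncontractible curves of \cite[\S6.7]{BLR}.

\begin{example}\label{elliptic}
Let $D=\C[s]_{(s)}$ and $K=\C(s)$. Let $E$ be an elliptic curve over $\C$ with Weierstrass coordinates $x,y$, and let $F=K(E)$. Then (a) holds, but we show that (c) fails. Put $z=-x/y$ and $w=-1/y$, and let
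$$U=S\cap\U\big((z-s)/s^2,\ w/s\big),\qquad Z=S\setminus U.$$
Embed an algebraic closure $\overline K$ in the field of Puiseux series in $s$. Evaluation at a point $Q\in E(\overline K)$, followed by the $s$-adic valuation, defines a ring $V_Q\in S$. This ring lies in $U$ exactly when $Q$ reduces to the origin and $z(Q)\equiv s$ modulo $s^2$. In particular, $U$ and $Z$ are nonempty.

Suppose $f\in A(Z)\setminus K$, and let $Q_1,\ldots,Q_m$, $m\ge1$, be the poles of $f$ with multiplicity. Each $V_{Q_i}$ lies in $U$. By the formal group law, $Q=Q_1+\cdots+Q_m$ reduces to the origin and $z(Q)\equiv ms$ modulo $s^2$. On the other hand, the polar divisor is defined over $K$, so $Q\in E(K)=E(\C)$. This forces $Q$ to be the origin, a contradiction.

Thus $A(Z)=D$. For a closed point $V\in U$, the set $Z\cup\{V\}$ is closed and disconnected, yet its intersection is the local ring $D$.
\end{example}

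\end{document}
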